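# The Maximal Electric Dipole Moment of Radium for Arbitrary Supersymmetric Phases and Spectra

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

The electric dipole moment (EDM) of $^{225}$Ra is enhanced by a nuclear parity doublet. Its largest value in the maximally CP-violating, minimally flavour-violating (MCPMFV) MSSM has been estimated for one sparticle spectrum, along a direction derived for small phases. We remove both restrictions, working at one loop with the present electron, neutron and Mercury limits. We obtain a closed expression for the maximum over all phases and all spectra with coloured sparticles above 3 TeV and bounded squark mixing. For given hadronic and nuclear inputs it is sharp to 6%, and four Mercury calculations give 6, 7, 12 and $150\times10^{-27}\,e\cdot$cm. Without any Mercury input, the maximum at $\tan\beta=40$ lies between $3.3$ and $6.8\times10^{-25}\,e\cdot$cm. With a QCD vacuum phase, values from 26 to $600\times10^{-27}\,e\cdot$cm are attained, depending on the nuclear input.

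## 1 Introduction

The MCPMFV version of the MSSM [1] has six CP-violating phases, and the QCD vacuum phase $\bar\theta$ may be a seventh. Their contributions to the measured EDMs can cancel [2], leaving room for large EDMs elsewhere. The largest value allowed for a new EDM fixes the sensitivity at which an experiment starts to test the model.

Ellis, Lee and Pilaftsis [3] addressed this question for $^{225}$Ra with their geometric method [4], and found $6$ to $50\times10^{-27}\,e\cdot$cm for a sub-TeV spectrum. Their method selects a direction along which the measured EDMs vanish to first order in the phases. The values found along that direction are attainable, but they are not upper bounds. For example, they decrease somewhat when $\bar\theta$ is added, which a true maximum cannot do.

The geometric method was later iterated to larger phases and used in parameter scans [5]. Yamanaka, Sato and Kubota maximized the Radium EDM by linear programming in R-parity-violating models, where the EDMs are linear in products of couplings [6]. Other studies treat particular supersymmetric scenarios [7, 8] or fit low-energy couplings without a model [9]. To our knowledge, none determines the MCPMFV maximum at large phases or over sparticle spectra.

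In this paper we do both. A suitable choice of invariants makes the problem linear at arbitrary phases, and inequalities for the loop functions then remove the dependence on the spectrum. Our main results are the sharp maximum (21) and the Mercury-independent range (26). We also find, in contrast to [3], that $\bar\theta$ raises the maximum substantially. All results are exact in the phases and of leading order in the loop expansion.

## 2 Schiff Moments and Dipole Moments

We set $e=1$ and quote EDMs in $e\cdot$cm. Following [3, 10], the quark chromoelectric moments $\tilde d_q$ induce the pion-nucleon couplings

$$\bar g^{(1)}=\gamma(\tilde d_u-\tilde d_d),\qquad \bar g^{(0)}=0.2\,\gamma(\tilde d_u+\tilde d_d),\qquad \gamma=2\times10^{14}\ {\rm cm}^{-1}.\tag{1}$$

The pion-exchange Schiff moment of Radium is $S=g_{\pi NN}(a_0\bar g^{(0)}+a_1\bar g^{(1)})$, with $g_{\pi NN}=13.45$. We call the corresponding Mercury coefficients $h_{0,1}$. Define $\Sigma=S/{\rm fm}^2$, $a_\pm=a_1\pm0.2a_0$ and $h_\pm=h_1\pm0.2h_0$. Then

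$$\Sigma_{\rm Ra}=\Gamma(a_+\tilde d_u-a_-\tilde d_d),\qquad \Sigma_{\rm Hg}=\Gamma(h_+\tilde d_u-h_-\tilde d_d)+\sigma\,(1.9\,d_n+0.2\,d_p),\tag{2}$$

where $\Gamma=269$ and the nucleon coefficients are from [11]. The relative sign $\sigma=\pm1$ is difficult to trace through the conventions in the literature, so we allow both values. We keep the atomic factors [12] used in [3]:

$$|d_{\rm Ra}|=8.5\times10^{-4}\,|\Sigma_{\rm Ra}|,\qquad |d_{\rm Hg}|=2.8\times10^{-4}\,|\Sigma_{\rm Hg}|.\tag{3}$$

**Table 1.** *Schiff coefficients in $e\cdot{\rm fm}^3$, up to an overall sign for each nucleus. The labels II–IV follow [3]. In IV we omit the coefficient $b$, since (2) includes the nucleon EDMs explicitly.*

| Nucleus | Calculation | Isoscalar | Isovector |
|---|---|---|---|
| $^{199}$Hg | II [13] | 0.0004 | 0.055 |
| | III [14] | 0.007 | 0.071 |
| | IV [15], SIII | 0.012 | 0.005 |
| | V [16], shell model | 0.080 | 0.078 |
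| $^{225}$Ra | mean field [17] | −1.5 | 6.0 |
| | with shape mixing [18] | −0.11 | 1.3 |

Unless stated otherwise we use the mean-field Radium coefficients, as in [3].

The nucleon EDMs follow from QCD sum rules normalized to lattice results [7]. With $\hat d_q\equiv d_q-0.82\,Q_q\tilde d_q$ evaluated at 2 GeV, they read

$$d_n=0.182\,(4\hat d_d-\hat d_u)+\vartheta,\qquad d_p=0.182\,(4\hat d_u-\hat d_d)-\tfrac32\vartheta .\tag{4}$$

Here $\vartheta$ is the neutron EDM due to $\bar\theta$, measured from the value that an axion would select. We set $\vartheta=0$ until Section 4.3. It follows from (4) that

$$1.9\,d_n+0.2\,d_p=1.85\,d_n+0.1365\,\hat d_u-0.25\,\vartheta .\tag{5}$$

The experimental limits [19] are

$$|d_e|\le4.1\times10^{-30},\qquad |d_n|\le\epsilon_n=1.8\times10^{-26},\qquad |\Sigma_{\rm Hg}|\le\epsilon_{\rm Hg}=2.64\times10^{-26},\tag{6}$$

the last being equivalent to $|d_{\rm Hg}|\le7.4\times10^{-30}$. We take the heavy Higgs bosons to be decoupled, so that four-fermion operators are negligible.

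For TeV sparticles, the one-loop dipole moments [2, 7] may be expanded to first order in the Higgs expectation values. At the sparticle scale write $d_f=m_fc_f$ and $\tilde d_q=m_qC_q$. Let $\kappa_i=\alpha_i/4\pi$, $t_u=\cot\beta$, $t_{d,e}=\tan\beta$ and $X_f=\mu t_f-A_f^*$. Up to an overall sign,

$$C_q=\kappa_3\,{\rm Im}(M_3X_q)\left(\tfrac13I_B+3I_A\right)+\tfrac32\kappa_2t_q\,{\rm Im}(M_2\mu)\,J_B+b_q,\tag{7}$$

$$c_f=-\tfrac83\kappa_3Q_f\,{\rm Im}(M_3X_f)\,I_B+\kappa_2t_f\,{\rm Im}(M_2\mu)\left[(\tfrac12Q_f+Q_{f'})J_B-(Q_f-Q_{f'})J_A\right]+Q_fb_f,\tag{8}$$

$$b_f=2\kappa_Y\left\{(Y_L-Y_R)\,t_f\,{\rm Im}(M_1\mu)\left[Y_LJ_B^{L}-Y_RJ_B^{R}\right]-Y_LY_R\,{\rm Im}(M_1X_f)\,I_B\right\}.\tag{9}$$

Here $f'$ is the doublet partner of $f$, $Q=T_3+Y$, and the gluino term is absent for the electron. With $D(m,M)=(1-x)m^2+x|M|^2$, the loop functions are

$$I_{A},I_B=\int_0^1\frac{\{x^2(1-x),\ x(1-x)^2\}\,dx}{D(m_{\tilde f_L},M)\,D(m_{\tilde f_R},M)},\qquad J_A,J_B=\int_0^1\frac{\{x^3,\ x^2(1-x)\}\,dx}{D(m_{\tilde f},M)\,D(m_{\tilde f},\mu)}.\tag{10}$$

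In each term $M$ is the relevant gaugino mass. The sfermion in $J_{A,B}$ is left-handed, except in $J_B^R$. The functions (10) are divided differences of the standard functions $A$ and $B$ of [2]. For degenerate masses, (7)–(9) reproduce the familiar coefficients $5/18$, $2/9$, $5/24$, $1/24$ and $1/12$ [20].

Leading-order QCD running [21] down to 2 GeV gives $\tilde d_q=\xi^7m_qC_q$ and $d_q=m_q[\xi^8c_q-8(\xi^7-\xi^8)Q_qC_q]$. Here $\xi=\prod(\alpha_s^{\rm high}/\alpha_s^{\rm low})^{2/(33-2n_f)}\simeq0.89$, with one factor for each interval between quark thresholds. Hence

$$\tilde d_q=0.442\,m_qC_q,\qquad \hat d_q=0.394\,m_q\,(c_q-1.91\,Q_qC_q).\tag{11}$$

We use $m_u=2.16$ MeV and $m_d=4.70$ MeV. We hold $\xi$ and the couplings $(\alpha_3,\alpha_2,\alpha_Y)=(0.080,\,0.032,\,0.0106)$ at their values for a matching scale of 3 TeV.

## 3 Optimization Method for Arbitrary Phases

We fix the masses and the moduli $|X_u|$, $|A_d|$ and $|A_e|$ at the sparticle scale, and introduce

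$$s_i=\sin\arg(M_i\mu),\quad s_u=\sin\arg(M_3X_u),\quad s_d=\sin\arg(M_3A_d^*),\quad s_e=\sin\arg(M_1A_e^*),\tag{12}$$

with $i=1,2,3$. Each invariant contains one phase that is absent from the preceding ones. The six sines therefore fill the cube $[-1,1]^6$. The invariants form a tree, a property that also simplifies phase problems in network optimization [22].

The loop functions do not depend on the phases, so (7)–(9) are *linear in these sines, however large the phases are*. The only exceptions are the bino terms ${\rm Im}(M_1X_u)$ and ${\rm Im}(M_1A_d^*)$ in the quark moments. These are per-cent corrections for comparable masses, and we restore them below.

Consider an observable $O={\bf O}\cdot{\bf s}$ and $n$ constraints $|{\bf E}^a\cdot{\bf s}|\le\epsilon_a$. Append $n$ components $s_{6+a}=-{\bf E}^a\cdot{\bf s}/\epsilon_a$, which also lie in $[-1,1]$, and set $O_{6+a}=0$ and $E^a_{6+b}=\epsilon_a\delta_{ab}$. The constraints become ${\bf E}^a\cdot{\bf s}=0$. For any numbers $\lambda_a$ we then have

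$$O=\sum_j(O_j-\lambda_aE^a_j)\,s_j\ \le\ \sum_j|O_j-\lambda_aE^a_j| .\tag{13}$$

By linear-programming duality, the minimum of the right-hand side equals the maximum of $O$. The right-hand side is convex, piecewise linear and grows at infinity. It is therefore minimized at a point where $n$ terms with independent columns $E^a_j$ vanish. Calling their index set $\mathcal S$ and using Cramer's rule, we obtain

$$O_{\max}=\min_{\mathcal S}\ \sum_{j\notin\mathcal S}\frac{\left|({\bf O}\wedge{\bf E}^1\wedge\dots\wedge{\bf E}^n)_{j\mathcal S}\right|}{\left|({\bf E}^1\wedge\dots\wedge{\bf E}^n)_{\mathcal S}\right|}.\tag{14}$$

This replaces the exterior-product formula of [3, 4]. If $\bar\theta$ is included, it is effectively unbounded and must belong to $\mathcal S$. The difference between the two methods is clear when ${\bf O}=\lambda{\bf E}^1$. The EDM-free direction then gives zero, whereas the true maximum can be $|\lambda|\epsilon_1$.

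A candidate $\mathcal S$ is easily tested. Set $s_j={\rm sign}(O_j-\lambda_aE_j^a)$ for $j\notin\mathcal S$ and solve the constraints for the remaining variables, obtaining $s^*_{\mathcal S}$. If these lie within their ranges, (13) is saturated and $\mathcal S$ is optimal.

Now add corrections $\delta E^a$ and $\delta O$ that depend continuously on the phases and are bounded by $\Delta_a$ and $\Delta_O$. Suppose that $|s_j^*|+\sum_a|(E_{\mathcal S}^{-1})_{ja}|\Delta_a\le1$ for the bounded variables in $\mathcal S$. Then the corrected maximum satisfies

$$|O'_{\max}-O_{\max}|\le\Delta_O+\sum_a|\lambda_a|\Delta_a .\tag{15}$$

The upper bound follows directly from (13). For the lower bound, take each invariant phase to be $\arcsin s_j$. The continuous map $s_{\mathcal S}\mapsto s^*_{\mathcal S}-E_{\mathcal S}^{-1}\delta E({\bf s})$ sends the allowed box into itself, so it has a fixed point by Brouwer's theorem. At that point the corrected constraints hold, and the observable equals $O_{\max}-\lambda_a\delta E^a+\delta O$.

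To vary the spectrum we need four sets of inequalities. With $\tilde m^2=m_{\tilde f_L}m_{\tilde f_R}$, and any weight $0\le v(x)\le1$, they are

$$|M|\tilde m\,I_{A,B}\le\frac1{12m^2}\qquad\text{if } |M|,\tilde m\ge m,\tag{16a}$$

$$|M|\tilde m\,I_B\le\frac{3\sqrt3\,\pi}{128\,\tilde m^2}<\frac{0.128}{\tilde m^2},\tag{16b}$$

$$|M\mu|\int_0^1\frac{v\,dx}{D(m_{\tilde f},M)D(m_{\tilde f},\mu)}\le\frac1{m_{\tilde f}^2},\qquad |M\mu|\,J_B\le\frac1{8m_{\tilde f}^2},\tag{16c}$$

$$|M\mu|\left(J_A+\tfrac12J_B\right)\le\frac{11\pi}{64\,m^2}\qquad\text{if } m_{\tilde f},|\mu|\ge m.\tag{16d}$$

In the proofs we take $M$ and $\mu$ positive.

For (16a), the Cauchy–Schwarz inequality bounds the denominator of $I_{A,B}$ below by $D(\tilde m,M)^2$. The substitution $x/(1-x)=y\tilde m/M$ then gives

$$I_A,\ I_B\ \le\ \int_0^\infty\frac{\{\tilde m y^2,\ My\}\,dy}{(M+y\tilde m)^3(\tilde m+yM)^2}.$$

Now use $(M+y\tilde m)(\tilde m+yM)\ge M\tilde m(1+y)^2$ and $M+y\tilde m\ge m(1+y)$. Both remaining integrals equal $1/12$, which proves (16a). Equality holds when all masses equal $m$.

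For (16b), maximizing over $M$ gives $M/D(\tilde m,M)^2\le3\sqrt3/[16\,\tilde m^3x^{1/2}(1-x)^{3/2}]$, and $\int_0^1\sqrt{x(1-x)}\,dx=\pi/8$.

For (16c), the denominator is at least $[(1-x)m_{\tilde f}^2+xM\mu]^2$, whose reciprocal integrates to $1/(m_{\tilde f}^2M\mu)$. The denominator is also at least $4x(1-x)m_{\tilde f}^2M\mu$, which gives the bound on $J_B$.

For (16d), lower $m_{\tilde f}$ to $m$ and use $M/D(m,M)\le1/[2m\sqrt{x(1-x)}]$. Put $x=\sin^2\alpha$ and $\tan\phi=(\mu/m)\tan\alpha$. The left-hand side is then at most $\frac{1}{2m^2}\int_0^{\pi/2}(\sin^4\alpha+\sin^6\alpha)\,d\phi$. Since $\alpha\le\phi$, this is at most $11\pi/(64m^2)$.

## 4 Results

We consider all spectra whose first-generation parameters satisfy

$$|M_3|,m_Q,m_U,m_D\ge m,\qquad |X_u|\le2\sqrt{m_Qm_U},\qquad |A_d|,|\mu|\le3\sqrt{m_Qm_D}.\tag{17}$$

The limits on squark mixing are of the size suggested by vacuum stability. The bino, wino and slepton masses are unrestricted. Numbers refer to $m=3$ TeV and $\tan\beta=40$.

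Our upper bounds use only (17), so they hold whether flavour universality is imposed at the GUT scale or at a lower one. To show that they are reached, we use the following benchmark, specified at the sparticle scale as in [5]:

$$\begin{gathered}|M_1|=|M_3|=|\mu|=m_Q=m_U=m_D=m_E=m,\\ |M_2|=m/3,\qquad m_L=10\,m,\qquad |X_u|=2m,\qquad A_d=A_e=0.\end{gathered}\tag{18}$$

### 4.1 The Maximum with 6 CP Phases

We first bound the up-quark moments. By (16a), the gluino contributions obey $|\tilde d_u|\le u_0$ and $|\hat d_u|\le1.61\,u_0$, where

$$u_0=0.442\,m_u\,\frac{5\kappa_3}{9m^2}=7.4\times10^{-27}\left(\frac{3\ {\rm TeV}}{m}\right)^2{\rm cm}.\tag{19}$$

At the benchmark they equal $\tilde d_u=u_0s_u$ and $\hat d_u=-1.61\,u_0s_u$.

The other one-loop terms are bounded by (16b) and (16c):

- The bino term satisfies $m^2|b_u|\le\kappa_Y(\cot\beta/12+0.057)$.
- The wino term in $m^2C_u$ is at most $\frac3{16}\kappa_2\cot\beta$.
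- The wino term in $m^2(c_u-1.91Q_uC_u)$ is at most $\kappa_2\cot\beta$, because its weight $x^3+1.91x^2(1-x)$ does not exceed 1.

Together they change either moment by at most a fraction $\eta=0.014+0.5\cot\beta<0.027$ of its gluino bound.

Next we eliminate $\tilde d_d$ between the two equations in (2), and use (5). With $R=a_-/h_-$ we obtain

$$\Sigma_{\rm Ra}=R\left[\Sigma_{\rm Hg}-\sigma(1.85\,d_n+0.1365\,\hat d_u)\right]+\Gamma(a_+-Rh_+)\,\tilde d_u .\tag{20}$$

Both down-quark moments, which carry the $\tan\beta$ enhancement, have disappeared. For all phases and all spectra in (17), it follows that

$$\boxed{\ \begin{aligned}|d_{\rm Ra}|&\le B_0+(1+\eta)B_1,\\ B_0&=8.5\times10^{-4}\,|R|\,(\epsilon_{\rm Hg}+1.85\,\epsilon_n),\\ B_1&=8.5\times10^{-4}\left(\Gamma|a_+-Rh_+|+0.22|R|\right)u_0 .\end{aligned}\ }\tag{21}$$

To show that (21) is sharp, we must produce the required down-quark moments while cancelling $d_e$. Define

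$$w=\frac{\kappa_2m_d\tan\beta}{m^2}=1.05\times10^{-24}\ {\rm cm},\qquad \tilde d_d=0.442\,w\,z,\qquad \hat d_d=0.394\,w\,\nu .$$

Let $G$ and $b$ be the gluino and bino contributions to $z$. Equations (7), (8) and (11) give

$$z=G+W_Cs_2+b,\qquad \nu=(\rho+k)\,z+(W_E-\rho W_C)\,s_2-(\rho+\tfrac13)\,b,\tag{22}$$

where $k=1.91/3=0.637$ and

$$\rho=\frac{8I_B}{3I_B+27I_A}>0,\qquad W_C=\tfrac32m^2|M_2\mu|J_B,\qquad W_E=m^2|M_2\mu|\left(J_A+\tfrac12J_B\right).$$

For every spectrum in (17), the neutron limit and (4) imply

$$|\hat d_d|\le\frac{\epsilon_n}{0.728}+\frac{|\hat d_u|}{4},\qquad\text{so that}\qquad|\nu|\le0.068 .\tag{23}$$

At the benchmark the wino integrals are $m^4J_A=\int_0^1x^3dx/(1-8x/9)=1.088$ and $m^4J_B=0.212$. Also $\rho=4/15$, $W_C=0.106$ and $W_E=0.398$. Thus

$$z=0.694\,s_3+0.106\,s_2+b,\qquad \nu=0.903\,z+0.370\,s_2-0.6\,b,\qquad b=0.017\,s_1 .\tag{24}$$

For the electron, the wino term in $c_e$ is at most $\kappa_2\tan\beta/(100m^2)$ by (16c). The coefficient of $s_1$ is at least $\kappa_Y\tan\beta\,(\frac1{12}-\frac{11}{4800})/m^2$ in magnitude. Here we used $|M_1\mu|J_B^L\le1/(8m_L^2)$ and $I_B\le1/(6m_L^2m^2)$. Hence $d_e=0$ can always be arranged with $|s_1|\le0.38$.

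Now choose $s_u=\pm1$, $d_n=\pm\epsilon_n$ and $\Sigma_{\rm Hg}=\pm\epsilon_{\rm Hg}$, with signs such that the terms $R\Sigma_{\rm Hg}$, $d_n$ and $\tilde d_u$ in (20) add. Any trial values of $(s_1,s_2,s_3)$ fix $b$ and the up-quark moments. Equations (2), (4) and (5) then fix the required $z$ and $\nu$. For all four Mercury calculations $|z|\le0.24$, the largest value occurring for IV.

Solving (24) and $d_e=0$ gives new values with $|s_1|\le0.38$, $|s_2|\le0.80$ and $|s_3|\le0.50$. This continuous map of the cube into itself has a fixed point. There all the limits (6) hold with every one-loop term included, and

$$|d_{\rm Ra}|\ge B_0+8.5\times10^{-4}\left[(1-\eta)\,\Gamma|a_+-Rh_+|-(1+\eta)\,0.22|R|\right]u_0 .\tag{25}$$

Evaluating (21) and (25) for the inputs in Table 1, we find that *the maximum over all phases and spectra lies between 0.94 and 1.02 times $B_0+B_1$*, for either sign $\sigma$. The results are shown in Table 2.

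**Table 2.** *Maximal $|d_{\rm Ra}|$ in units of $10^{-27}\,e\cdot$cm, with the dimensionless ratio $R$. The six-phase maxima $B_0+B_1$ are taken over all spectra (17). The last column is the maximum at the benchmark (18) including $\bar\theta$, with its range over the undetermined signs.*

| Hg | $R$ | $B_0$ | $B_1$ | 6 phases | 6 phases, Ra from [18] | With $\bar\theta$ |
|---|---|---|---|---|---|---|
| II | 115 | 5.8 | 1.2 | **7.0** | 1.3 | 26–27 |
| III | 90.5 | 4.6 | 1.6 | **6.2** | 1.2 | 34–35 |
| IV | 2420 | 123 | 24 | **147** | 31 | 200–600 |
| V | 102 | 5.2 | 6.7 | **11.8** | 2.3 | 110–230 |

These maxima are comparable to or larger than the values in [3], although the sparticles are much heavier and all the limits are stronger. Part of the reason is the nucleon term in (2), which roughly doubles $B_0$. The term $B_0$ does not depend on the sparticle masses or on $\gamma$.

### 4.2 A Bound Independent of the Mercury Calculation

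The ratio $R$ diverges at $h_-=0$, and the published Mercury calculations lie on both sides of this point [15]. We therefore derive a bound from the neutron limit alone. It exists because the wino loop can cancel only a limited gluino contribution to $d_n$.

By (16b) and (16c), every spectrum in (17) has $W_C\le3/16$ and

$$|b|\le\frac{\alpha_Y}{\alpha_2}\left[\frac1{16}+\frac{0.128}{3}(1+\cot\beta)\right]<0.036 .$$

If $|\mu|\le m$, then (16a) gives $|G|\le0.694\,(1+3\cot\beta)$. The first equation in (22) yields $|z|<0.98$.

If $|\mu|\ge m$, we solve the second equation in (22) for $z$. Since $\rho>0$ and $k>1/3$,

$$|z|\le\frac{|\nu|}{k}+\max\left(\frac{W_E}{k},\,W_C\right)+|b|\le0.107+0.848+0.036<1,$$

where we used (23) and (16d). In both cases $|\tilde d_d|<0.442\,w=4.64\times10^{-25}$ cm.

For a lower bound on the maximum, take the benchmark with $s_2=s_u=-1$ and $d_n=\epsilon_n$. Then (24) gives $z=0.48$ and $s_3=0.85$, up to bino corrections of 1%, and $s_1$ again cancels $d_e$. Inserting both results into (2), we obtain

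$$\boxed{\ 3.3\times10^{-25}\ \lesssim\ \max|d_{\rm Ra}|\ \le\ 6.8\times10^{-25}\ e\cdot{\rm cm}.\ }\tag{26}$$

With the Radium calculation of [18], the range is $0.7$ to $1.5\times10^{-25}\,e\cdot$cm. For smaller $m$ or larger $\tan\beta$, the upper bound grows at most as $\tan\beta/m^2$.

The lower value in (26) is compatible with the present spread of Mercury calculations. At that parameter point, $\Sigma_{\rm Hg}$ has opposite signs for the SIII coefficients $(0.012,\,0.005)$ and the SV coefficients $(0.009,\,-0.0001)$ of [15]. It therefore vanishes for some intermediate choice.

The same argument gives

$$|\bar g^{(1)}|<9.5\times10^{-11},\qquad|\bar g^{(0)}|<1.9\times10^{-11}.\tag{27}$$

These limits bound the pion-exchange Schiff moment of any other nucleus, such as $^{229}$Th or $^{229}$Pa [18].

### 4.3 The 7D Case with a QCD Vacuum Phase

The leading pion coupling induced by $\bar\theta$ is $\bar g^{(0)}$, which was neglected in [3]. We use $|\bar g^{(0)}|=0.0155\,|\bar\theta|$ and $\bar g^{(1)}=-0.22\,\bar g^{(0)}$ [23], together with $|\vartheta|=1.5\times10^{-16}\,|\bar\theta|$ [24]. Then $\Sigma_{\rm Ra}$ and $\Sigma_{\rm Hg}$ acquire terms $T_{\rm Ra}\vartheta$ and $T_{\rm Hg}\vartheta$, with

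$$T_{\rm Ra}=139\,\sigma'(a_0-0.22a_1),\qquad T_{\rm Hg}=139\,\sigma'(h_0-0.22h_1)-0.25\,\sigma .\tag{28}$$

We again allow both values of the relative sign $\sigma'=\pm1$.

We evaluate (14) at the benchmark. We drop the bino contributions to the quark moments and the wino contribution to the up quark, which by (15) changes the results by at most a few per cent. Equations (4) and (24) become

$$d_n=\vartheta+p\,\tilde d_d+d_W s_2+0.293\,\tilde d_u,\qquad p=0.585,\qquad d_W=1.11\times10^{-25}.\tag{29}$$

Eliminating $\vartheta$ and $\tilde d_d$ gives

$$\Sigma_{\rm Ra}=R'\Sigma_{\rm Hg}+(L-1.85\sigma R')\,d_n-L\,d_Ws_2+\left[\Gamma(a_+-R'h_+)+0.22\sigma R'-0.293L\right]\tilde d_u,\tag{30}$$

where

$$R'=\frac{\Gamma a_-+pT_{\rm Ra}}{\Gamma h_-+pT_{\rm Hg}},\qquad L=T_{\rm Ra}-R'T_{\rm Hg}.$$

This is the choice $\mathcal S=\{\bar\theta,s_3,s_1\}$. The maximum is the sum of the moduli of the four terms in (30) at their extreme values, provided that the required $|s_3|$ does not exceed 1. We find $|s_3|<0.7$ in every case except IV with $\sigma'=-1$. In that case the choice $\mathcal S=\{\bar\theta,s_2,s_1\}$ passes the test of Section 3, with $|s_3|=1$ and $|s_2|<0.82$. It gives 510 and $600\times10^{-27}\,e\cdot$cm for $\sigma=+1$ and $-1$, respectively.

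The results appear in the last column of Table 2, and correspond to $|\bar\theta|\lesssim2\times10^{-9}$. For calculations II, III and V, this single spectrum exceeds the global six-phase maximum by factors of about 4 to 20. The wino loop cancels the neutron EDM induced by $\bar\theta$, while $\tilde d_d$ cancels the Mercury EDM. The isoscalar coupling then survives in Radium.

There is also a ceiling for all spectra in (17). The inequalities (16) give $|G|\le2.14$, $|z|\le2.37$ and $|\nu|\le3.07$. The neutron limit then requires $|\vartheta|<9.5\times10^{-25}$, and hence $|d_{\rm Ra}|<2\times10^{-24}\,e\cdot$cm, without any Mercury input.

At all the maximizing points above, $|\bar g^{(0,1)}|<10^{-10}$. With the coefficients collected by Degenkolb et al. [9], the Xe, Yb and TlF limits are then satisfied.

### 4.4 Theoretical Uncertainties

Unlike [3], we have not evaluated two-loop diagrams. Equation (15) controls their effect once their size is bounded. The upper bound (21) is particularly stable, since it uses no expression for the electron or down-quark moments and so survives any correction to them.

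A further contribution $\delta\Sigma$ to the Mercury Schiff moment adds at most $8.5\times10^{-4}|R\,\delta\Sigma|$ to (21). For example, the Weinberg operator gives $d_p/d_n\simeq-33/23$ [7]. If it contributes as much as $\epsilon_n$ to the neutron EDM, its effect through the nucleon EDMs changes $B_0$ by 7%.

The $\tan\beta$-enhanced threshold correction [25] multiplies all down-quark amplitudes by $1/(1+\Delta_d)$. It leaves (21) unchanged. The proof in Section 4.2 uses only the moduli of these amplitudes, so it applies with $w\to w/|1+\Delta_d|$. At the benchmark $|\Delta_d|\simeq0.35$, and the values in (26) and in the last column of Table 2 carry a relative uncertainty of this order.

The hadronic inputs are less certain still. The coefficient $\gamma$ is known only within a factor of 2 to 3 [10], and calculation IV is very sensitive to the ratio 0.2 in (1). The recent atomic factors listed in [26] would lower the six-phase maxima in Table 2 by 20–26%. Our formulae can be re-evaluated directly when these inputs improve.

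Finally, we have not shown that the benchmark can be reached from universal GUT-scale boundary conditions, nor have we fitted the Higgs mass. Such requirements leave the upper bounds intact but could lower the attainable values.

## 5 Conclusions

We have determined the maximal $^{225}$Ra EDM in the MCPMFV model at one loop, without assuming small phases or a particular spectrum. At fixed masses the maximum is given by the determinant formula (14). Over all spectra in (17) it is given, within 6%, by (21), and ranges from $6$ to $150\times10^{-27}\,e\cdot$cm with the mean-field Radium calculation. The calculation including shape mixing lowers these values about fivefold.

If the Mercury constraint is set aside, the maximum is still fixed within a factor of about two by (26). A QCD vacuum phase allows values up to $6\times10^{-25}\,e\cdot$cm at our benchmark, twelve times the largest value found in [3]. All these maxima require cancellations, and should not be read as typical predictions.

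The direct limit, $|d_{\rm Ra}|<1.4\times10^{-23}\,e\cdot$cm [27], lies above all our ceilings, so it does not yet test the spectra considered here. A Radium experiment can begin to do so near $10^{-24}\,e\cdot$cm. At $10^{-27}\,e\cdot$cm it would probe allowed parameter space for every pair of nuclear calculations in Table 1.
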